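\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\title{A direct proof of a precolouring extension of Vizing's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gir\~ao and Kang proved that, in a multigraph of maximum degree $\Delta$ and maximum edge multiplicity $\mu$, every precolouring of edges at pairwise distance at least $9$ extends to a proper edge-colouring with $\Delta+\mu$ colours. We give a short proof that uses no earlier theorem, not even Vizing's. The same proof lowers the distance from $9$ to $4$, and it needs the distance condition only for edges that are precoloured differently.
\end{abstract}

\section{Introduction}

A timetable is seldom drawn up from nothing. Usually a few meetings, each between two people, are fixed in advance, and one hopes to fit in the others without adding time slots. With people as vertices, meetings as edges and slots as colours, this is the problem of extending a partial proper edge-colouring.

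When nothing is fixed, the theorem of Vizing~\cite{Viz64} and Gupta~\cite{Gup66} says that $\Delta+\mu$ colours suffice for a multigraph of maximum degree $\Delta$ and maximum edge multiplicity $\mu$. We ask how far apart the precoloured edges must be for the same palette to suffice. Here multigraphs are finite and loopless, and the distance between two edges is the least length of a path from an endpoint of one to an endpoint of the other.

For simple graphs, Albertson and Moore~\cite{AlMo01} conjectured that distance $3$ is enough. Edwards, Gir\~ao, van den Heuvel, Kang, Puleo and Sereni~\cite{EGHKPS18} conjectured that distance $2$ is enough for all multigraphs. The first constant bound was the following.

\begin{theorem}[Gir\~ao and Kang~\cite{GiKa19}]\label{thm:GK}
In a multigraph of maximum degree $\Delta$ and maximum edge multiplicity $\mu$, any assignment of colours from $\{1,\dots,\Delta+\mu\}$ to a set of edges at pairwise distance at least $9$ extends to a proper edge-colouring from the same palette.
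\end{theorem}

\noindent
They also showed that distance $5$ suffices if there is no cycle of length $5$. Later Cao, Chen, Jing, Qi and Shan~\cite{CCJQS22} reached distance $3$ when $\mu\ge2$, by a longer argument that relies on the resolution of the Goldberg--Seymour conjecture. For simple graphs in general we know of no earlier improvement on $9$.

These results have counterparts for vertex-colouring. Albertson~\cite{Alb98} proved that precoloured vertices at pairwise distance at least $4$ cost at most one colour beyond the chromatic number. Axenovich~\cite{Axe03} and Albertson, Kostochka and West~\cite{AKW04} obtained a precolouring version of Brooks' theorem at distance $8$.

Our purpose is to give a simpler proof of Theorem~\ref{thm:GK}. It yields the following stronger statement at no extra cost.

\begin{theorem}\label{thm:main}
Let $G$ be a multigraph of maximum degree $\Delta$ and maximum edge multiplicity $\mu$. Let a matching $M$ of $G$ be precoloured from $\mathcal K=\{1,\dots,\Delta+\mu\}$ so that any two edges of different colours are at distance at least $4$. Then the precolouring extends to a proper edge-colouring of $G$ from $\mathcal K$.
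\end{theorem}

\noindent
This contains Theorem~\ref{thm:GK} and its variant without $5$-cycles. The case in which all of $M$ has one colour is the result of Berge and Fournier~\cite{BeFo91} from which the proof in~\cite{GiKa19} starts.

That proof sets aside one spare colour for the whole graph. It then separates certain alternating paths from one another, using three nested minimisations and two applications of Vizing's fan equation. We instead let the spare colour vary: next to a precoloured edge, the colour held in reserve is the colour of that edge. We then run Vizing's own argument. If an exchange of colours along a path is about to alter a precoloured edge, we stop just short of it. This removes the reserved colour from a neighbouring vertex, which we count as progress. No paths have to be kept apart.

The fans and alternating paths below are Vizing's. The idea of stopping an exchange part-way, and measuring progress by the colours missing at vertices, comes from Christiansen's local version of Vizing's theorem~\cite{Chr23}. It was developed by Conley, Greb\'{\i}k and Pikhurko~\cite{CGP24} and by Dhawan~\cite{Dha23}, and our first claim is modelled on their path arguments. Using a fan at each end of an uncoloured edge in turn is also a known device, cf.~\cite{CCJQS22,CGP24}. What we add is the choice of reserved colours, which makes these ideas apply to precolouring.

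\section{Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By a {\em colouring} we mean a proper colouring from $\mathcal K$ of some of the edges of $G$, including those of $M$, that agrees with the precolouring. The precolouring itself is one. A colour is {\em missing} at a vertex if no edge at that vertex has it. Each endpoint of an uncoloured edge misses at least $(\Delta+\mu)-(\Delta-1)=\mu+1$ colours. For distinct colours $\alpha$ and $\beta$, an {\em $\alpha\beta$-path} is a path that is a component of the spanning subgraph formed by the edges of these two colours. A vertex that misses $\alpha$ or $\beta$ is an end of exactly one such path.

The colour of an edge $e\in M$ is {\em reserved} at the endpoints of $e$ and at all their neighbours. Since edges of $M$ within distance $3$ have the same colour,
\begin{equation}\label{eq:reserved}
\text{\em any two colours reserved at equal or adjacent vertices are the same.}
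\end{equation}
In a given colouring, a colour is {\em free} at a vertex if it is missing and not reserved there. A vertex is {\em clear} if it has a reserved colour and that colour is missing there. So at a vertex that is not clear, every missing colour is free.

Call a colouring {\em optimal} if it has as many coloured edges as possible and, subject to this, as many clear vertices as possible. In an optimal colouring, no colour is missing at both endpoints of an uncoloured edge. We shall show that there is in fact no uncoloured edge.

\begin{claim}\label{clm:path}
Suppose that, in an optimal colouring, an edge $xy$ is uncoloured, $\alpha$ is free at $x$ and $\beta$ is free at $y$. Then $x$ and $y$ are the two ends of an $\alpha\beta$-path.
\end{claim}

The colour $\alpha$ appears at $y$, so $\alpha\ne\beta$. Let $P=v_0v_1v_2\cdots$ be the $\alpha\beta$-path starting at $v_0=y$; its first edge has colour $\alpha$. Suppose that $P$ does not end at $x$. Then $P$ avoids $x$, because $x$ misses $\alpha$. If $P$ had no edge of $M$, we could exchange $\alpha$ and $\beta$ on $P$ and then colour $xy$ with $\alpha$, contrary to optimality.

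So let $e=v_kv_{k+1}$ be the first edge of $M$ on $P$. If $k=0$ then $\alpha$ is reserved at $x$, and if $k=1$ then $\beta$ is reserved at $y$. Hence $k\ge2$. Uncolour $v_{k-1}v_k$, exchange $\alpha$ and $\beta$ on $v_0\cdots v_{k-1}$, and colour $xy$ with $\alpha$. The result is a colouring with the same number of coloured edges. The only vertices to gain a colour are $x$ and $y$, and they gain the free colours $\alpha$ and $\beta$, so every clear vertex stays clear. Moreover, $v_{k-1}$ loses the old colour of $v_{k-2}v_{k-1}$. This is the colour of $e$, which is reserved at $v_{k-1}$. Thus $v_{k-1}$ has become clear, contrary to optimality. This proves Claim~\ref{clm:path}.

\begin{claim}\label{clm:fan}
Suppose that an optimal colouring $\varphi$ has an uncoloured edge at a vertex $x$. Then some optimal colouring, with the same set of colours at $x$, has an uncoloured edge joining $x$ to a clear vertex.
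\end{claim}

Suppose not. As $x$ misses at least two colours, we may fix a colour $\alpha$ that is free at $x$. Starting from $\varphi$, we pass through optimal colourings with the same set of colours at $x$, keeping track of one uncoloured edge at $x$, the {\em current} edge.

Let $xy$ be the current edge and let $\beta$ be missing at $y$. By assumption $y$ is not clear, so $\beta$ is free at $y$. By optimality some edge $xz$ has colour $\beta$, and this edge is not in $M$, since otherwise $\beta$ would be reserved at $y$. To {\em move} $\beta$ is to uncolour $xz$, colour $xy$ with $\beta$, and make $xz$ the current edge. This preserves the set of colours at $x$. It also preserves optimality, since only $y$ gains a colour and that colour was free at $y$.

Make moves for as long as possible without moving any colour twice. We end with a current edge $xy$ such that every colour missing at $y$ has been moved. Let $\beta$ be any such colour, and let $xz$ be the edge it was moved from, so that $xz$ has colour $\beta$ in $\varphi$. Just after that move, $xz$ was current and $\beta$ was missing, hence free, at $z$. By Claim~\ref{clm:path}, the $\alpha\beta$-path from $x$ then ended at $z$. The later moves involve neither $\alpha$ nor $\beta$, so they leave this path unchanged. But in the final colouring it ends at $y$, again by Claim~\ref{clm:path}. Hence $z=y$.

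Thus each of the at least $\mu+1$ colours finally missing at $y$ appears in $\varphi$ on an edge joining $x$ and $y$. There are at most $\mu$ such edges, and this contradiction proves Claim~\ref{clm:fan}.

\medskip

Now suppose that an optimal colouring has an uncoloured edge. By Claim~\ref{clm:fan}, some optimal colouring has an uncoloured edge with a clear endpoint $y$. Applying Claim~\ref{clm:fan} again, this time at $y$, we obtain an optimal colouring with an uncoloured edge $yz$ such that $z$ is clear and $y$ is still clear. By~\eqref{eq:reserved}, $y$ and $z$ have the same reserved colour. It is missing at both, contrary to optimality. So an optimal colouring colours every edge of $G$.
\end{proof}

Both claims use only that each vertex has at most one reserved colour, which already holds at distance $3$. Distance $4$ is needed in the last paragraph alone, where $y$ and $z$ might otherwise have different reserved colours. We have not been able to handle that case, so the argument stops one short of the conjecture of Albertson and Moore.

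\begin{thebibliography}{99}

\bibitem{Alb98}
M.~O. Albertson.
\newblock You can't paint yourself into a corner.
\newblock {\em J. Combin. Theory Ser. B}, 73:189--194, 1998.

\bibitem{AKW04}
M.~O. Albertson, A.~V. Kostochka, and D.~B. West.
\newblock Precoloring extensions of Brooks' theorem.
\newblock {\em SIAM J. Discrete Math.}, 18:542--553, 2004.

\bibitem{AlMo01}
M.~O. Albertson and E.~H. Moore.
\newblock Extending graph colorings using no extra colors.
\newblock {\em Discrete Math.}, 234:125--132, 2001.

\bibitem{Axe03}
M.~Axenovich.
\newblock A note on graph coloring extensions and list-colorings.
\newblock {\em Electron. J. Combin.}, 10:N1, 2003.

\bibitem{BeFo91}
C.~Berge and J.-C. Fournier.
\newblock A short proof for a generalization of Vizing's theorem.
\newblock {\em J. Graph Theory}, 15:333--336, 1991.

\bibitem{CCJQS22}
Y.~Cao, G.~Chen, G.~Jing, X.~Qi, and S.~Shan.
\newblock Precoloring extension of Vizing's theorem for multigraphs.
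\newblock arXiv:2204.01074, 2022.

\bibitem{Chr23}
A.~B.~G. Christiansen.
\newblock The power of multi-step Vizing chains.
\newblock In {\em Proc. 55th ACM Symposium on Theory of Computing}, 2023. arXiv:2210.07363.

\bibitem{CGP24}
C.~T. Conley, J.~Greb\'{\i}k, and O.~Pikhurko.
\newblock Local version of Vizing's theorem for multigraphs.
\newblock {\em J. Graph Theory}, 2024. doi:10.1002/jgt.23155, arXiv:2306.04173.

\bibitem{Dha23}
A.~Dhawan.
\newblock Multigraph edge-coloring with local list sizes.
\newblock arXiv:2307.12094, 2023.

\bibitem{EGHKPS18}
K.~Edwards, A.~Gir\~ao, J.~van~den Heuvel, R.~J. Kang, G.~J. Puleo, and J.-S. Sereni.
\newblock Extension from precoloured sets of edges.
\newblock {\em Electron. J. Combin.}, 25(3):P3.1, 2018.

\bibitem{GiKa19}
A.~Gir\~ao and R.~J. Kang.
\newblock A precolouring extension of Vizing's theorem.
\newblock {\em J. Graph Theory}, 92:255--260, 2019. arXiv:1611.09002.

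\bibitem{Gup66}
R.~P. Gupta.
\newblock The chromatic index and the degree of a graph.
\newblock {\em Notices Amer. Math. Soc.}, 13:719, 1966.

\bibitem{Viz64}
V.~G. Vizing.
\newblock On an estimate of the chromatic class of a $p$-graph.
\newblock {\em Diskret. Analiz}, 3:25--30, 1964.

\end{thebibliography}

\end{document}
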